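\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{{\langle r\rangle}}

\title[An elementary proof of the $g$-theorems for Veronese series]
{An elementary proof of the enumerative $g$-theorems for the Veronese
construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sum_{n\geq 0}a_nt^n=\frac{h(t)}{(1-t)^d}$, where $h(t)$ is an integer
polynomial with constant term $1$. Kubitzke and Welker proved that, under
positivity assumptions and for suitable large $r$, the first
$\lfloor\frac d2\rfloor$ successive differences of the numerator coefficients
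of $\sum_{n\geq0}a_{nr}t^n$ are the face numbers of a simplicial complex. We
give a short proof from first principles. If $h(t)$ has non-negative
coefficients, the complex is explicit: its faces are increasing words cut into
blocks of length $r$. If $a_n$ is only eventually positive, we obtain the
conclusion for all large $r$ and under fewer assumptions, which answers a
question of Kubitzke and Welker.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{eq:series}
  a(t)=\sum_{n\geq0}a_nt^n=\frac{h(t)}{(1-t)^d},\qquad
  h(t)=h_0+h_1t+\cdots+h_\lambda t^\lambda,
\end{equation}
be a rational formal power series with integer coefficients and
$h_\lambda\neq0$. The fraction is taken in lowest terms, that is, $h(1)\neq0$,
so that $d$ and $h(t)$ are determined by $a(t)$. For $r\geq1$ the
\emph{$r$\textsuperscript{th} Veronese series} of $a(t)$ is
\[
  a^\rr(t):=\sum_{n\geq0}a_{nr}t^n
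  =\frac{\sum_{i\geq0}h_i(a^\rr)\,t^i}{(1-t)^d}.
\]
We put $g_0(a^\rr):=h_0(a^\rr)$ and $g_i(a^\rr):=h_i(a^\rr)-h_{i-1}(a^\rr)$ for
$i\geq1$. For a simplicial complex $\Delta$ we write $f_{i-1}(\Delta)$ for the
number, possibly zero, of its faces with $i$ elements.

The purpose of this paper is a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $a(t)$ be as in \eqref{eq:series} with $h_0=1$. Suppose that either
\begin{itemize}
\item[(i)] $h_1,\ldots,h_\lambda\geq0$ and $r\geq\max(d,\lambda)$, or
\item[(ii)] $a_n>0$ for all large $n$, and $r$ is sufficiently large in terms
  of $a(t)$.
\end{itemize}
Then some simplicial complex $\Delta_r$ satisfies
\[
  g_i(a^\rr)=f_{i-1}(\Delta_r)\qquad\text{for }
  0\leq i\leq\left\lfloor\frac d2\right\rfloor.
\]
\end{theorem}

This contains the main theorem of Kubitzke and Welker \cite[Thm.~1.1]{KW}.
Part (i) is their part (i). Their part (ii) treats only the indices $r\cdot s$
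with $r$ large and $s\geq d$. It also assumes $\chi(a)\geq0$, where the
\emph{characteristic} $\chi(a)$ is the constant term of the polynomial part of
$a(t)$. They ask in \cite[Question~4.5]{KW} whether both restrictions can be
dropped, and Theorem~\ref{thm:main}~(ii) says that they can. The convention
$h(1)\neq0$ is not spelled out in \cite{KW}. It is automatic in (i), and without
it both versions of (ii) are false (see Remark~\ref{rem:lowest}).

The Hilbert series of a standard graded algebra $A=\bigoplus_{n\geq0}A_n$ of
dimension $d\geq1$ over a field has the form \eqref{eq:series} with $h_0=1$ and
all $a_n>0$. If $A$ is Cohen-Macaulay, then also all $h_k\geq0$ (see
\cite[Sec.~4.1]{BH}). Writing $g_i(A^\rr)$ for the numbers $g_i$ of the Hilbert
series of $A^\rr=\bigoplus_{n\geq0}A_{nr}$, we obtain:

\begin{corollary}\label{cor:algebra}
For a standard graded algebra $A$ of dimension $d\geq1$ and all large $r$, the
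numbers $g_i(A^\rr)$, $0\leq i\leq\lfloor\frac d2\rfloor$, are the face numbers
$f_{i-1}$ of a simplicial complex. If $A$ is Cohen-Macaulay, then
$r\geq\max(d,\lambda)$ suffices.
\end{corollary}

We know of two earlier approaches. The proof of (i) in \cite{KW} first
determines symmetries and signs in the transformation matrix of Brenti and
Welker \cite{BW}. It then proves three statements about Murai's admissible
vectors \cite{Mu} by a simultaneous induction, split by the parity of $d$. For
(ii) it appeals to asymptotic results from \cite{BS,BW}. Kubitzke and Murai
\cite[Thm.~1.3~(ii)]{KM} gave an algebraic proof of a version of (i) for
Hilbert series of Cohen-Macaulay algebras. It rests on the strong Lefschetz
property of monomial complete intersections, a reduction to stable ideals, and
the Gr\"obner bases of Eisenbud, Reeves and Totaro \cite{ERT}.

The proof below quotes no results and has no parity cases. We show that
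$g_i(a^\rr)$ counts certain words of length $ir$, and that the family of these
words is closed under deleting a block of length $r$. Both steps adapt known
devices. The vectors used for the count index the symmetric chains of de Bruijn,
van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK} in a product of chains. For
$r=2$ they form the ballot complex, which was used to realize $g$-vectors by
Nevo, Petersen and Tenner \cite[Sec.~6]{NPT} and by Guo and Kang \cite{GK}.
Closely related sets of standard monomials are described in \cite{JLMO}. Cutting
a sorted monomial into blocks goes back at least to \cite{ERT} and also
underlies \cite[Sec.~3]{KM}. Our contribution is the observation that the two
devices, together with a prefix that accounts for $h(t)$, produce the complex
directly.

Section~\ref{sec:analysis} provides the count and Section~\ref{sec:proof} the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:further} collects some
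complements that the proof does not need.

\section{Analysis of the $g$-vector transformation}\label{sec:analysis}

Fix $r\geq1$ and set $q:=r-1$. For $m\geq0$ let $p_m:=1+t+\cdots+t^m$, and let
$[t^n]$ denote the coefficient of $t^n$. For every $e\geq0$ we have
$[t^i](1-t)^ea^\rr(t)=[t^{ir}](1-t^r)^ea(t)$, since both sides equal
$\sum_{j=0}^i(-1)^j\binom ej a_{(i-j)r}$. As $1-t^r=(1-t)p_q$, the cases $e=d$
and $e=d+1$ give the known formulas (cf.\ \cite{BS,BW})
\begin{equation}\label{eq:transform}
  h_i(a^\rr)=[t^{ir}]\,h(t)\,p_q^{\,d},\qquad
  g_i(a^\rr)=[t^{ir}]\,h(t)\,(1-t)\,p_q^{\,d+1}.
\end{equation}

To interpret the coefficients of $(1-t)p_q^{\,d+1}$, define
\[
  B_d:=\bigl\{u\in\{0,\ldots,q\}^d \;\big|\;
  2(u_1+\cdots+u_{j-1})+u_j\leq jq\ \text{ for }1\leq j\leq d\bigr\}.
\]
Write $|u|:=u_1+\cdots+u_d$, and for $n\in\mathbb Z$ let $b_n$ be the number of
$u\in B_d$ with $|u|=n$. The set $B_d$ is \emph{closed downwards}: if $u\in B_d$
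and $u'$ is an integer vector with $0\leq u'\leq u$ componentwise, then
$u'\in B_d$. Adding $u_d\leq q$ to the last defining inequality shows that
\begin{equation}\label{eq:half}
  2|u|\leq(d+1)q\qquad\text{for }u\in B_d.
\end{equation}
This also holds for $d=0$, where $B_0$ consists of the empty vector.

\begin{lemma}\label{lem:count}
If $2n\leq(d+1)q+1$, then $[t^n]\,(1-t)\,p_q^{\,d+1}=b_n$.
\end{lemma}

\begin{proof}
For $m\geq0$ we have the Clebsch--Gordan identity
\begin{equation}\label{eq:CG}
  p_m\,p_q=\sum_{v=0}^{\min(m,q)}t^v\,p_{m+q-2v}.
\end{equation}
Indeed, by symmetry we may assume $q\leq m$, and then $1-t$ times the right-hand
side is $\sum_{v=0}^q(t^v-t^{m+1+q-v})=(1-t^{m+1})p_q$. It follows by induction
on $d$ that
\[
  p_q^{\,d+1}=\sum_{u\in B_d}t^{|u|}\,p_{(d+1)q-2|u|}.
\]
The case $d=0$ is trivial. To pass from $d$ to $d+1$, multiply by $p_q$ and
apply \eqref{eq:CG} with $m=(d+1)q-2|u|\geq 0$. The condition
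$0\leq v\leq\min(m,q)$ says exactly that $(u,v)\in B_{d+1}$. Consequently,
\[
  (1-t)\,p_q^{\,d+1}=\sum_{u\in B_d}\bigl(t^{|u|}-t^{(d+1)q+1-|u|}\bigr).
\]
By \eqref{eq:half} each subtracted term has degree at least
$\frac{(d+1)q}2+1>n$.
\end{proof}

\begin{corollary}\label{cor:count}
If $2ir\leq(d+1)q+1$, and in particular if $r\geq d$ and $i\leq\frac d2$, then
\[
  g_i(a^\rr)=\sum_{k=0}^\lambda h_k\,b_{ir-k}.
\]
\end{corollary}

\begin{proof}
Combine \eqref{eq:transform} with Lemma~\ref{lem:count}, and note that
$(d+1)q+1=dr+(r-d)$.
\end{proof}

For part (ii) of the theorem we also need the order of magnitude of $b_{ir}$.

\begin{lemma}\label{lem:size}
If $1\leq i\leq\frac d2$, then
$\lfloor\frac r{2d}\rfloor^{d-1}\leq b_{ir}\leq r^{d-1}$.
\end{lemma}

\begin{proof}
The upper bound holds because $u$ is determined by $|u|$ and
$u_1,\ldots,u_{d-1}$. For the lower bound choose integers $u_1,\ldots,u_{d-1}$
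with $\frac{ir}d-\frac r{2d}\leq u_j<\frac{ir}d$, and define $u_d$ by $|u|=ir$.
There are at least $\lfloor\frac r{2d}\rfloor^{d-1}$ choices. Each has
$0\leq u_j<\frac r2$ for $j<d$ and
$0\leq u_d\leq\frac{ir}d+\frac{(d-1)r}{2d}<r$. Thus $2u_j\leq q$ for $j<d$ and
$u_d\leq q$, which implies $u\in B_d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use words whose letters are integers, and $c^k$ denotes the letter $c$
repeated $k$ times.

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
A \emph{head} is either the empty word or a word $c^k$ with
$1\leq k\leq\lambda$ and $-h_k\leq c\leq-1$. Since $h_0=1$, there are exactly
$h_k$ heads of length $k$ for $0\leq k\leq\lambda$. Let $W_i$ be the set of
words of length $ir$ of the form
\[
  w=s\,1^{u_1}\,2^{u_2}\cdots d^{u_d},\qquad s\text{ a head},\quad u\in B_d.
\]
The word $w$ determines $s$ and $u$. So Corollary~\ref{cor:count} gives
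$|W_i|=g_i(a^\rr)$ for $0\leq i\leq\lfloor\frac d2\rfloor$.

Cut $w\in W_i$ into $i$ consecutive \emph{blocks} of length $r$, and let $F(w)$
be the set of these blocks, each regarded as a word. Define
\[
  \Delta_r:=\bigl\{F(w)\;\big|\;w\in W_i,\
  0\leq i\leq\lfloor\tfrac d2\rfloor\bigr\}.
\]
The word $w$ is weakly increasing and no letter occurs in it more than $r$
times, so the first letters of its blocks increase strictly. Hence $F(w)$ has
$i$ elements and determines $w$. Therefore $\Delta_r$ has exactly $|W_i|$
members with $i$ elements for $0\leq i\leq\lfloor\frac d2\rfloor$.

Now delete one block from $w$. The head has length at most $\lambda\leq r$, so
it lies inside the first block and is either kept whole or replaced by the empty
head. The exponents $u_j$ can only decrease, and $B_d$ is closed downwards. Thus
the resulting word lies in $W_{i-1}$, and its blocks are the remaining blocks
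of $w$. This shows that $\Delta_r$ is a simplicial complex.
\end{proof}

\begin{example}
Let $d=r=4$ and $h(t)=1+t^2$, and write $\ast$ for the letter $-1$. Here
$(b_0,\ldots,b_8)=(1,4,10,20,30,36,34,20,0)$, so $\Delta_4$ is a graph with
$b_4+b_2=40$ vertices and $b_8+b_6=34$ edges. For instance, the head
${\ast}{\ast}$ and $u=(1,1,1,3)$ give the edge $\{{\ast}{\ast}12,\,3444\}$.
Directly from $a_4=45$ and $a_8=249$ we find $g_1=45-5=40$ and
$g_2=249-5\cdot45+10=34$.
\end{example}

In the next proof $a(t)$ is fixed, and the symbols $O$ and $\Theta$ refer to
$r\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
We have $g_0(a^\rr)=1$, so for $d\leq1$ we can take $\Delta_r=\{\emptyset\}$.
Let $r\geq d\geq2$ and $1\leq i\leq\frac d2$. For $n\geq\lambda$ the number
$a_n=\sum_kh_k\binom{n-k+d-1}{d-1}$ is a polynomial in $n$ with leading
coefficient $\frac{h(1)}{(d-1)!}$. Hence $h(1)>0$. Write
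$h(t)=h(1)+(1-t)\tilde h(t)$ with a polynomial $\tilde h(t)$. By
\eqref{eq:transform} and Lemma~\ref{lem:count},
\[
  g_i(a^\rr)=h(1)\,b_{ir}+[t^{ir}]\,\tilde h(t)\,(1-t^r)^2\,p_q^{\,d-1}.
\]
A coefficient of $p_q^{\,d-1}$ counts the vectors in $\{0,\ldots,q\}^{d-1}$ with
a given sum, so it lies between $0$ and $r^{d-2}$. The last term is therefore
$O(r^{d-2})$. By Lemma~\ref{lem:size}, $g_i(a^\rr)$ is positive for large $r$
and is $\Theta(r^{d-1})$.

Let $n_i$ be the largest integer with $\binom{n_i}i\leq g_i(a^\rr)$. Then
$n_i=\Theta(r^{(d-1)/i})$, so $n_1>n_2>\cdots>n_{\lfloor d/2\rfloor}$ for large
$r$. Choose a family $\mathcal F_i$ of exactly $g_i(a^\rr)$ subsets of size $i$
of $\{1,\ldots,n_i+1\}$ that includes all $i$-subsets of $\{1,\ldots,n_i\}$.
For $i\geq2$ every member of $\mathcal F_i$ is contained in
$\{1,\ldots,n_{i-1}\}$, so its $(i-1)$-subsets belong to $\mathcal F_{i-1}$.
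Hence
$\Delta_r:=\{\emptyset\}\cup\mathcal F_1\cup\cdots\cup
\mathcal F_{\lfloor d/2\rfloor}$ is a simplicial complex with the required face
numbers.
\end{proof}

\section{Further results and applications}\label{sec:further}

\subsection{Further results and remarks}
The assumption $r\geq d$ in Theorem~\ref{thm:main}~(i) can be omitted if one
stops at half the degree of the numerator. For Hilbert series of Cohen-Macaulay
algebras this is due to Kubitzke and Murai \cite[Thm.~1.3~(ii)]{KM}.

\begin{proposition}
Let $a(t)$ be as in \eqref{eq:series} with $h_0=1$ and
$h_1,\ldots,h_\lambda\geq0$. Let $r\geq\max(1,\lambda)$, and let $\lambda'$ be
the largest $i$ with $h_i(a^\rr)\neq0$. Then the numbers $g_i(a^\rr)$,
$0\leq i\leq\lfloor\frac{\lambda'}2\rfloor$, are the face numbers $f_{i-1}$ of
a simplicial complex.
\end{proposition}

\begin{proof}
By \eqref{eq:transform} we have $\lambda'r\leq dq+\lambda\leq(d+1)q+1$. So
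Corollary~\ref{cor:count} applies for $i\leq\frac{\lambda'}2$. The proof of
Theorem~\ref{thm:main}~(i) used $r\geq d$ only through that corollary, and it
goes through with $\lfloor\frac{\lambda'}2\rfloor$ in place of
$\lfloor\frac d2\rfloor$.
\end{proof}

\begin{remark}\label{rem:lowest}
In part (ii) the fraction \eqref{eq:series} has to be in lowest terms. The series
$a(t)=\frac{1-t}{(1-t)^2}$ has $a_n=1$ for all $n$ and $\chi(a)=0$. Computing
with $d=2$ would give $g_1(a^\rr)=-2$ for every $r$.
\end{remark}

\begin{remark}
The arXiv version of \cite{KW} derives (ii) by applying (i) to a high Veronese
series. We argue directly because the numerator need not become non-negative,
even if $\chi(a)\geq0$. For example, $a(t)=1+\frac{t+t^2}{(1-t)^3}$ has
$\chi(a)=1$ and $a_n=n^2$ for $n\geq1$. The numerator of $a^\rr(t)$ is
$(1-t)^3+r^2(t+t^2)$, whose top coefficient is $-1$ for every $r$.
\end{remark}

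\subsection{Application to edgewise subdivisions}
Let $\Delta$ be a simplicial complex of dimension $d-1\geq0$ with
Stanley-Reisner ring $K[\Delta]$ over a field $K$, and let $\Delta(r)$ be its
$r$\textsuperscript{th} edgewise subdivision. By Brun and R\"omer \cite{BR} (see
also \cite[Sec.~4.2]{KW}), the algebras $K[\Delta(r)]$ and $K[\Delta]^\rr$ have
the same Hilbert series. Thus $g_i(\Delta(r))=g_i(K[\Delta]^\rr)$, and
Corollary~\ref{cor:algebra} takes the following form.

\begin{corollary}
For all large $r$ the numbers $g_i(\Delta(r))$,
$0\leq i\leq\lfloor\frac d2\rfloor$, are the face numbers $f_{i-1}$ of a
simplicial complex. If $\Delta$ is Cohen-Macaulay over $K$, then $r\geq d$
suffices.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BS}
M.~Beck and A.~Stapledon,
On the log-concavity of Hilbert series of Veronese subrings and Ehrhart series,
\emph{Math. Z.} 264 (2010), 195--207.

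\bibitem{BW}
F.~Brenti and V.~Welker,
The Veronese construction for formal power series and graded algebras,
\emph{Adv. Appl. Math.} 42 (2009), 545--556.

\bibitem{BTK}
N.~G.~de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk,
On the set of divisors of a number,
\emph{Nieuw Arch. Wiskunde (2)} 23 (1951), 191--193.

\bibitem{BR}
M.~Brun and T.~R\"omer,
Subdivisions of toric complexes,
\emph{J. Algebraic Combin.} 21 (2005), 423--448.

\bibitem{BH}
W.~Bruns and J.~Herzog,
\emph{Cohen-Macaulay Rings}, revised edition,
Cambridge University Press, 1998.

\bibitem{ERT}
D.~Eisenbud, A.~Reeves and B.~Totaro,
Initial ideals, Veronese subrings, and rates of algebras,
\emph{Adv. Math.} 109 (1994), 168--187.

\bibitem{GK}
P.~L.~Guo and M.~Kang,
Palindromic real-rooted polynomials and $h$-vectors of polytopes,
arXiv:2609.00781 (2026).

\bibitem{JLMO}
F.~Jonsson Kling, S.~Lundqvist, F.~Mohammadi and M.~Orth,
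The Gr\"obner basis for powers of a general linear form in a monomial complete
intersection, arXiv:2506.24028 (2025).

\bibitem{KM}
M.~Kubitzke and S.~Murai,
Lefschetz properties and the Veronese construction,
arXiv:1112.5015 (2011).

\bibitem{KW}
M.~Kubitzke and V.~Welker,
Enumerative $g$-theorems for the Veronese construction for formal power series
and graded algebras, arXiv:1108.2852 (2011).

\bibitem{Mu}
S.~Murai,
On face vectors of barycentric subdivisions of manifolds,
\emph{SIAM J. Discrete Math.} 24 (2010), 1019--1037.

\bibitem{NPT}
E.~Nevo, T.~K.~Petersen and B.~E.~Tenner,
The $\gamma$-vector of a barycentric subdivision,
\emph{J. Combin. Theory Ser. A} 118 (2011), 1364--1380.

\end{thebibliography}

\end{document}
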